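\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lm}{\lambda}
\DeclareMathOperator{\area}{area}

\title{Mean and Minimum of Independent Random Variables:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of N.~Feldheim and O.~Feldheim that
\[
\liminf_{m\to\infty}\Pro(\min(X,Y)>m \mid X+Y>2m)=0
\]
whenever $X$ and $Y$ are independent, non-negative and unbounded. It consists of minimizing one function, estimating one area, and exchanging coordinates between two independent copies of $(X,Y)$. With a separate argument we also prove the weighted version which they conjectured.
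\end{abstract}

\section{Introduction}

If two numbers exceed $m$, then so does their mean. Independent random variables $X,Y$ therefore satisfy
\[
\Pro(X+Y>2m)\ \ge\ \Pro\big(\min(X,Y)>m\big)=\Pro(X>m)\,\Pro(Y>m).
\]
For standard exponential variables, say, the two sides differ by a factor of $1+2m$. Could the factor remain bounded for some other choice of unbounded variables? Alon conjectured that it could not, and N.~Feldheim and O.~Feldheim confirmed this in the main theorem of~\cite{FF}.

\begin{thm}[Feldheim--Feldheim]\label{thm: main}
If $X$ and $Y$ are independent random variables on $[0,\infty)$, neither of which has compact support, then
\begin{equation}\label{eq: main}
\limsup_{m\to\infty}\frac{\Pro(X+Y>2m)}{\Pro(X>m)\,\Pro(Y>m)}=\infty .
\end{equation}
\end{thm}

The ratio in~\eqref{eq: main} is the reciprocal of $\Pro(\min(X,Y)>m\mid X+Y>2m)$, so this is the statement given in the abstract. The purpose of this note is to give a simple proof of it. The whole proof is contained in Sections~\ref{sec: iid} and~\ref{sec: non iid}, takes about one page, and uses no result of~\cite{FF}.

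\subsection{High dimensions and weighted averages}

The second theorem of~\cite{FF} treats weighted averages of several i.i.d.\ variables. There it is obtained by repeating the proof of Theorem~\ref{thm: main} in higher dimension. We observe that it follows in a few lines from the statement of Theorem~\ref{thm: main}, with a bound that does not depend on the dimension.

\begin{thm}[Feldheim--Feldheim]\label{thm: general}
Let $X_1,X_2,\dots$ be i.i.d.\ random variables on $[0,\infty)$ without compact support. There is a function $\alpha$ with $\limsup_{m\to\infty}\alpha(m)=\infty$ such that, for all $m\ge0$, all $n\ge2$ and all positive $\lm_1,\dots,\lm_n$ with sum $1$,
\[
\Pro\Big(\sum_{j=1}^n\lm_jX_j>m\Big)\ \ge\ \alpha(m)\,\Pro(X_1>m)^n .
\]
\end{thm}

The case in which both the weights and the laws differ was left open in~\cite{FF}. Our method applies to it as well, at the cost of some more work. For $n=2$ the next statement is Conjecture~1 of~\cite{FF}, of which we know no earlier proof.

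\begin{thm}\label{thm: weights}
Let $n\ge 2$, let $X_1,\dots,X_n$ be independent random variables on $[0,\infty)$, none of which has compact support, and fix positive $\lm_1,\dots,\lm_n$ with sum $1$. Then
\[
\limsup_{m\to\infty}\frac{\Pro\big(\sum_{j=1}^n\lm_jX_j>m\big)}{\prod_{j=1}^n\Pro(X_j>m)}=\infty .
\]
\end{thm}

\subsection{Earlier work}

Theorem~\ref{thm: main} is related to distribution-free comparison inequalities, such as the 123 theorem of Alon and Yuster~\cite{AY}: it shows that no inequality of this kind bounds the tail of the mean by that of the minimum. It was applied in~\cite{FFsocial} to the convergence of an admission process for social groups, introduced by Alon, Feldman, Mansour, Oren and Tennenholtz~\cite{social}.

To our knowledge, the only previous proof of Theorem~\ref{thm: main} is the original one. It compares the function $-\log\Pro(X>x)$ with its convex minorant, and gives three different arguments according to whether their difference is bounded, tends to infinity, or oscillates. For two different laws, this analysis is applied to the average of the two log-tails, and a further case distinction carries the conclusion back to $X$ and $Y$.

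From~\cite{FF} we keep the plan of treating the i.i.d.\ case first and then symmetrizing. Their averaged log-tail is half the log-tail of $\min(X,Y)$, which is also the variable we use. We select the point $m$ by minimizing a perturbed function. This is a standard device, familiar from Ekeland's variational principle~\cite{E}, and the resulting points play a role similar to that of P\'olya peaks in function theory (see Drasin and Shea~\cite{DS}). No result from these works is needed below.

\subsection{Main ideas and outline}

Consider the \emph{bounded} variable $1-U^\ep$, where $U$ is uniform on $(0,1)$. For two independent copies of it, the ratio in~\eqref{eq: main} is constant for $m\in[\frac12,1)$, and equals the area of
\[
S_\ep=\{(u,v)\in(0,\infty)^2:\ u^\ep+v^\ep<2\}.
\]
As $\ep\to0$ these sets fill the region under the hyperbola $uv=1$, whose area is infinite. The main observation is that the tail of \emph{any} unbounded variable is touched from below, at arbitrarily distant points, by shifted and stretched copies of the tail of $1-U^\ep$. At such a point of contact the ratio is at least the area of $S_\ep$.

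Section~\ref{sec: iid} carries this out, which proves Theorem~\ref{thm: main} for i.i.d.\ variables. Section~\ref{sec: non iid} completes the proof by showing that the ratio for two copies of $\min(X,Y)$ is at most the square of the ratio for $X$ and $Y$. Theorems~\ref{thm: general} and~\ref{thm: weights} are proved in Sections~\ref{sec: general} and~\ref{sec: weights}, which play no part in the proof of Theorem~\ref{thm: main}.

\section{Proof of Theorem~\ref{thm: main}: i.i.d.\ case}\label{sec: iid}

Let $F(x)=\Pro(X>x)$ be the tail of a non-negative random variable without compact support. Thus $F$ is positive, non-increasing and right-continuous, and tends to $0$ at infinity.

\begin{lem}\label{lem: touch}
For all $\ep,M>0$ there exist $m>M$ and $A>0$ such that
\begin{equation}\label{eq: touch}
x+AF(x)^\ep\ \ge\ m+AF(m)^\ep\qquad\text{for all }x\ge0 .
\end{equation}
\end{lem}

\begin{proof}
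Pick $b$ with $F(b)<F(M)$, and then $A$ so large that $b+AF(b)^\ep<AF(M)^\ep$. The function $\psi(x)=x+AF(x)^\ep$ tends to infinity, and it is lower semicontinuous because $F$ is non-increasing and right-continuous. Hence it attains its minimum over $[0,\infty)$ at some point $m$. On $[0,M]$ we have $\psi\ge AF(M)^\ep>\psi(b)$, so $m>M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main} for i.i.d.\ variables]
By the usual quantile representation we may take $X=Q(U)$ and $Y=Q(V)$, where $U,V$ are independent and uniform on $(0,1)$ and $Q(u)=\min\{x\ge0: F(x)\le u\}$. In particular $F(X)\le U$ and $F(Y)\le V$.

Fix $\ep>0$. Take $m$ and $A$ as in Lemma~\ref{lem: touch}, with $m$ so large that $p:=F(m)\le2^{-1/\ep}$. Adding the inequalities~\eqref{eq: touch} for $x=X$ and $x=Y$ gives
\[
X+Y-2m\ \ge\ A\,(2p^\ep-U^\ep-V^\ep).
\]
Thus $X+Y>2m$ whenever $(U,V)$ belongs to the dilate $pS_\ep$ of $S_\ep=\{u,v>0:\ u^\ep+v^\ep<2\}$. Since $2p^\ep\le1$, this dilate lies in the unit square, and so
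\[
\Pro(X+Y>2m)\ \ge\ \area(pS_\ep)=F(m)^2\area(S_\ep).
\]
As $m$ can be taken arbitrarily large, the $\limsup$ in~\eqref{eq: main} is at least $\area(S_\ep)$.

Now let $\ep\to0$. Since $(u^\ep+v^\ep-2)/\ep\to\log(uv)$, each point of $\{u,v>0:\ uv<1\}$ lies in $S_\ep$ for all small $\ep$. This region has infinite area, so $\area(S_\ep)\to\infty$ by Fatou's lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm: main}: non-i.i.d.\ case}\label{sec: non iid}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $(X',Y')$ be an independent copy of $(X,Y)$, and put $Z=\min(X,Y)$ and $Z'=\min(X',Y')$. These are i.i.d.\ and non-negative, and they are unbounded because $\Pro(Z>m)=\Pro(X>m)\Pro(Y>m)>0$ for all $m$. We have
\[
Z+Z'\le X+Y'\qquad\text{and}\qquad Z+Z'\le X'+Y .
\]
The two right-hand sides are independent, and each has the law of $X+Y$. Therefore
\[
\frac{\Pro(Z+Z'>2m)}{\Pro(Z>m)^2}\ \le\ \left(\frac{\Pro(X+Y>2m)}{\Pro(X>m)\,\Pro(Y>m)}\right)^{2}.
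\]
By Section~\ref{sec: iid} the left-hand side has infinite $\limsup$, and~\eqref{eq: main} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm: general}: weighted averages, i.i.d.\ case}\label{sec: general}

Let $\lm_1,\dots,\lm_n$ be positive with sum $1$, and write $\lm=\lm_1/(\lm_1+\lm_2)$ and $\mu=1-\lm$. If $\lm X_1+\mu X_2$ and $X_3,\dots,X_n$ all exceed $m$, then so does $\sum_j\lm_jX_j$. Hence, for any independent unbounded $X_1,\dots,X_n\ge0$,
\begin{equation}\label{eq: two}
\frac{\Pro\big(\sum_j\lm_jX_j>m\big)}{\prod_j\Pro(X_j>m)}\ \ge\ \frac{\Pro(\lm X_1+\mu X_2>m)}{\Pro(X_1>m)\,\Pro(X_2>m)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm: general}]
The variables $\lm X_1+\mu X_2$ and $\mu X_1+\lm X_2$ have the same law, and their sum is $X_1+X_2$. Thus $\Pro(X_1+X_2>2m)\le2\,\Pro(\lm X_1+\mu X_2>m)$. By~\eqref{eq: two} and Theorem~\ref{thm: main}, we may take
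\[
\alpha(m)=\frac{\Pro(X_1+X_2>2m)}{2\,\Pro(X_1>m)^2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm: weights}: weighted averages, non-i.i.d.\ case}\label{sec: weights}

By~\eqref{eq: two} it suffices to treat two variables $X,Y$ with weights $\lm$ and $\mu=1-\lm$. By Theorem~\ref{thm: main} and symmetry we may assume that $\lm<\mu$. For $x\in\R$ write $F(x)=\Pro(X>x)$, $G(x)=\Pro(Y>x)$ and $H(x)=F(x)G(x)$. We shall use Lemma~\ref{lem: touch} in the following form.

\begin{lem}\label{lem: exp}
For every $T\ge2$ there exist $m,s>0$ such that $H(m+sx)\ge e^{-x-1}H(m)$ for all $|x|\le T$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem: touch} to $H$, the tail of $\min(X,Y)$, with $\ep=T^{-2}$ and with $m$ so large that $H(m)\le e^{-T}$. Put $s=\ep AH(m)^\ep$ and let $|x|\le T$. If $m+sx<0$, then $H(m+sx)=1$ and the claim holds. Otherwise~\eqref{eq: touch} and the bound $1-z\ge e^{-z-z^2}$, valid for $|z|\le\frac12$, give
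\[
\frac{H(m+sx)}{H(m)}\ \ge\ (1-\ep x)^{1/\ep}\ \ge\ e^{-x-\ep x^2}\ \ge\ e^{-x-1}.\qedhere
\]
\end{proof}

As in~\cite[Section 2.1]{FF}, we shall collect probability along the boundary of the half-plane $\{\lm x+\mu y>m\}$. We find many quadrants with corners on this line, show that on average their probability is comparable to $H(m)$, and check that they overlap little.

\begin{proof}[Proof of Theorem~\ref{thm: weights}]
Suppose that the $\limsup$ is finite. Since $H$ is positive and non-increasing, there is then a constant $C\ge1$ such that
\begin{equation}\label{eq: hyp}
\Pro(\lm X+\mu Y>t)\le CH(t)\qquad\text{for all }t\in\R .
\end{equation}
Put $\kappa=\lm/\mu\in(0,1)$, $q=1-\kappa$ and $x_j=q^{-j}$. Let $J$ be a large integer, and take $m,s$ from Lemma~\ref{lem: exp} with $T=x_{J+1}$. Define
\[
f(x)=\frac{F(m+sx)}{F(m)},\qquad g(x)=\frac{G(m+sx)}{G(m)},\qquad h=fg,\qquad \varphi(x)=e^xh(x).
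\]
Then $\varphi\ge1/e$ on $[-T,T]$, and $\varphi\le e$ on $[0,1]$. If $X>m+sx$ and $Y>m+sy$, then $\lm X+\mu Y>m+s(\lm x+\mu y)$. Hence~\eqref{eq: hyp} implies
\begin{equation}\label{eq: quad}
f(x)g(y)\le C\,h(\lm x+\mu y)\qquad\text{for all }x,y\in\R .
\end{equation}
In particular $r(x):=f(x)g(-\kappa x)\le Ch(0)=C$. We shall obtain incompatible bounds on $\sum_{j=1}^Jr(x_j)$.

\medskip
{\bf Lower bound.} Since $\mu-\lm\kappa=q$, inequality~\eqref{eq: quad} gives
\[
h(x)h(-\kappa x)=r(x)\,f(-\kappa x)g(x)\le C\,r(x)\,h(qx).
\]
Multiplying by $e^{qx}=e^xe^{-\kappa x}$ and using $\varphi(-\kappa x)\ge1/e$, we get
\begin{equation}\label{eq: rec}
\varphi(x)\le eC\,r(x)\,\varphi(qx)\qquad\text{for }0\le x\le T .
\end{equation}
Iterating from $x_J$ down to $x_0=1$ yields $1/e\le\varphi(x_J)\le e\,(eC)^J\prod_{j=1}^Jr(x_j)$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq: lower}
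\sum_{j=1}^Jr(x_j)\ \ge\ \frac{J}{e^3C}.
\end{equation}

\medskip
{\bf Upper bound.} Let $0\le j\le J+1$. From~\eqref{eq: rec} and $r\le C$ it follows by induction that $\varphi\le e(eC^2)^j$ on $[0,x_j]$. Write $B_j=eC(eC^2)^j$. Setting one of the variables in~\eqref{eq: quad} equal to $0$, we find
\[
e^{\lm x_j}f(x_j)\le C\varphi(\lm x_j)\le B_j\qquad\text{and}\qquad e^{\mu x_j}g(x_j)\le C\varphi(\mu x_j)\le B_j .
\]
The product of the two left-hand sides is $\varphi(x_j)\ge1/e$, so also $e^{\lm x_j}f(x_j)\ge1/(eB_j)$. Consequently
\[
\frac{f(x_{j+1})}{f(x_j)}\ \le\ eB_jB_{j+1}\,e^{-\lm(x_{j+1}-x_j)}\qquad\text{for }0\le j\le J.
\]
Here $\log B_j$ grows linearly in $j$, while $x_{j+1}-x_j$ grows exponentially. So the right-hand side is at most $\frac12$ for all $j\ge j_0$, where $j_0\ge1$ depends only on $\lm$ and $C$.

The events
\[
E_j=\{m+sx_j<X\le m+sx_{j+1},\ \ Y>m-s\kappa x_j\},\qquad j_0\le j\le J,
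\]
are disjoint and contained in $\{\lm X+\mu Y>m\}$, and
\[
\Pro(E_j)=H(m)\big(f(x_j)-f(x_{j+1})\big)g(-\kappa x_j)\ \ge\ \tfrac12H(m)\,r(x_j).
\]
By~\eqref{eq: hyp} we conclude that $\sum_{j=j_0}^Jr(x_j)\le2C$. Since $r\le C$, this gives $\sum_{j=1}^Jr(x_j)\le(j_0+1)C$, which contradicts~\eqref{eq: lower} when $J$ is large enough.
\end{proof}

\end{document}
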